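\documentclass[letterpaper,DIV=15]{scrartcl}
\usepackage{amssymb,amsthm,mathtools}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[1]{|#1\rangle\langle #1|}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\La}{\mathrm L}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{\LARGE Exponentially small spectral gaps\\ in the Laughlin and Read--Rezayi series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\minisec{Abstract}
We study the untruncated parent Hamiltonians of the fermionic Laughlin states at filling $1/q$ and of the Read--Rezayi states at filling $k/(k+2)$ on the sphere. We prove that the spectral gap and the energy needed to add a particle are exponentially small in $q$, respectively $k$, for all large particle numbers. The rates in our bounds come from the densest packing and the thinnest covering of the plane by discs. We also determine the ground state energy of the Laughlin Hamiltonians for large $q$. It vanishes up to filling $1/q$, it is positive but exponentially small up to filling $\pi/(\sqrt3\,q)$, and beyond that it converges to an explicit function. We do not decide whether the gap stays open for any fixed $q\geq5$ or $k\geq 2$.

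\section{Introduction}\label{sec:intro}

\subsection{Hamiltonian description of FQHE on the sphere}

Model wave functions for the fractional quantum Hall effect are exact zero modes of short-range repulsive interactions. The Laughlin states \cite{Laughlin} belong to Haldane's two-body pseudopotentials \cite{Haldane,TK}. The non-Abelian Moore--Read and Read--Rezayi states belong to many-body contact interactions \cite{MR,RR}. The explanation of incompressibility by these models rests on a spectral gap above the zero modes.

On a sphere with $M$ flux quanta, the lowest Landau level $V_M$ is the space of polynomials in $z$ of degree at most $M$. The monomials are orthogonal with $\|z^m\|^2=\binom Mm^{-1}$, and $V_M$ carries the spin-$M/2$ representation of $SU(2)$. The Hilbert space of $N$ fermions is $\bigwedge^NV_M$.

The two-particle space $V_M\otimes V_M$ contains each of the spins $M-m$, $0\le m\le M$, once. Let $P^{(m)}$ be the corresponding projections. For odd $q\geq3$, Haldane's Hamiltonian is
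\be\label{def:HL}
H^{\La}_{N,M}:=\sum_{1\le i<j\le N}P_{ij},\qquad P:=\sum_{m<q}P^{(m)} .
\ee
The kernel of $P$ consists of the polynomials divisible by $(z_1-z_2)^q$. Hence $H^{\La}_{N,M}$ has zero modes exactly when $M\geq q(N-1)$. At $M=q(N-1)$ the only one is the Laughlin state $\prod_{i<j}(z_i-z_j)^q$.

For $k\geq1$, the largest spin in $\bigwedge^{k+1}V_M$ is $J=(k+1)(M-k)/2$. The Read--Rezayi Hamiltonian $H^{\RR}_{N,M}$ is the sum, over all sets of $k+1$ particles, of the projection onto this spin. We use two standard facts about it \cite{RR,AKS}. First, $\Psi$ is a zero mode if and only if $\Psi/\prod_{i<j}(z_i-z_j)$ vanishes whenever $k+1$ variables coincide. Second, if $k$ divides $N$ and $M=(k+2)N/k-3$, then there is exactly one zero mode, the Read--Rezayi state. The cases $k=1$ and $k=2$ are the Laughlin state at filling $1/3$ and the Moore--Read state.

In both families every projection has coefficient one. We write $E_0(H)$ for the lowest eigenvalue of $H$ and $\gap(H)$ for its smallest positive eigenvalue.

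\subsection{Size of the gap along the two series}

Haldane's gap conjecture asserts that $\gap(H^{\La}_{N,q(N-1)})$ is bounded below uniformly in $N$; see \cite[Appendix A]{Rougerie} for a version in the plane that covers all $q$. Uniform gaps were first proved for truncated interactions on thin cylinders and tori \cite{NWY,WYboson,WY}. In particular, Warzel and Young \cite{WY} obtained a bulk gap at filling $1/3$ that remains of order one in the thin torus limit. For the full interaction on the sphere, the case $q=3$ was proved recently in \cite{OAgap}, together with stability under weak potentials \cite{OAstab}. Further lower bounds for this case appear in \cite{SK,Gao}. General relations between the gap and the energy of an added particle are proved in \cite{LNWY}; see also \cite{WMS}.

The thin torus suggests that the other fillings behave in the same way. There the dominant terms keep particles $q$ orbitals apart. The particles act as hard rods, and the rods jam at the Laughlin filling. On the other hand, simulations show that the plasma associated with the Laughlin state freezes near $2q\approx140$ \cite{Caillol}, which casts doubt on the conjecture for large $q$. We are not aware of a rigorous result on how the two-dimensional gap depends on $q$ or $k$.

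We show that in two dimensions the particles act as hard discs, and that the discs are far from jammed at the Laughlin filling. Set
\[
I(\lambda):=\lambda-1-\log\lambda,\qquad \eta_*:=\frac{\pi}{\sqrt3},\qquad c_{\La}:=I(\eta_*)=0.218\ldots,\qquad c_{\RR}:=I(\eta_*/3)=0.107\ldots
\]

\begin{theorem}\label{thm:gap}
Fix $j\geq1$.
\begin{enumerate}
\item For every $0<c<c_{\La}$ there are $q_0$ and $N_0$ such that for all odd $q\geq q_0$, all $N\geq N_0$ and $M=q(N-1)$,
\[
\gap(H^{\La}_{N,M})\le e^{-cq},\qquad E_0(H^{\La}_{N+j,M})\le e^{-cq}.
\]
\item For every $0<c<c_{\RR}$ there is $k_0$ such that for all $k\geq k_0$, all multiples $N\geq N_0(k)$ of $k$ and $M=(k+2)N/k-3$,
\[
\gap(H^{\RR}_{N,M})\le e^{-ck},\qquad E_0(H^{\RR}_{N+j,M})\le e^{-ck}.
\]
\end{enumerate}
\end{theorem}

Thus no gap bound can be uniform along either series, or even polynomial in $1/q$ or $1/k$. The stability of the Laughlin state deteriorates at the same rate. For a spherical cap $B$, let $\cN_B$ be the one-body operator given by the indicator function of $B$, projected onto $V_M$. It counts the particles in $B$.

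\begin{cor}\label{cor:pot}
In the situation of Theorem~\ref{thm:gap}(1) there is a cap $B$ such that the expectation of $\cN_B$ in every ground state of $H^{\La}_{N,M}-e^{-cq}\cN_B$ exceeds its value in the Laughlin state by at least $j$.
\end{cor}

The second theorem locates the filling at which the Hamiltonian does resist compression. For $\eta>0$ put $N=\lfloor\eta M/q\rfloor$, so that the filling is $\eta/q$, and define
\[
e_q^-(\eta):=\liminf_{M\to\infty}\frac{E_0(H^{\La}_{N,M})}{N},\qquad e_q^+(\eta):=\limsup_{M\to\infty}\frac{E_0(H^{\La}_{N,M})}{N}.
\]
Let $g:[0,\infty)\to[0,\infty)$ be the piecewise linear interpolation of $g(n)=n(n-1)/2$, $n\in\mathbb N_0$.

\begin{theorem}\label{thm:energy}
\begin{enumerate}
\item If $\eta\le1$, then $e_q^\pm(\eta)=0$.
\item If $1<\eta<\eta_*$ and $c<I(\eta_*/\eta)$, there is $C<\infty$ such that for all large odd $q$,
\[
e^{-Cq}\le e_q^-(\eta)\le e_q^+(\eta)\le e^{-cq}.
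\]
\item For every $\eta>0$,
\[
\lim_{q\to\infty}e_q^\pm(\eta)=\frac{\eta_*}{\eta}\,g\Big(\frac{\eta}{\eta_*}\Big).
\]
\end{enumerate}
\end{theorem}

The limiting energy has a cusp at every positive integer multiple of $\eta_*\approx1.81$, and none at the Laughlin filling $\eta=1$. Zero modes cannot be compressed beyond filling $1/q$, not even locally \cite{LRY}. By part (2), states of exponentially small energy per particle can be compressed by a further $81$ percent.

These results fall short of deciding Haldane's conjecture. They give upper bounds on the gap, which are positive for each fixed $q$ and $k$. We also do not claim that $c_{\La}$ and $c_{\RR}$ are the optimal rates.

Several ingredients are familiar. Slater determinants of coherent states are the standard trial states for the Wigner crystal \cite{MZ}. Lattices with several particles per site occur for classical penetrable spheres \cite{LWL} and in higher Landau levels \cite{KFS}. The comparison with a classical gas uses coherent states as in \cite{Lieb}. The additional step behind Theorem~\ref{thm:gap} is to place a finite piece of crystal inside a large hole of an exact zero mode. This bounds the total energy, rather than the energy per particle, and needs no information on the correlations of the liquid.

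Section~\ref{sec:coherent} collects estimates for coherent states. Section~\ref{sec:clusters} constructs the trial states and proves Theorem~\ref{thm:gap} and Corollary~\ref{cor:pot}. Theorem~\ref{thm:energy} is proved in Section~\ref{sec:energy}.

\section{Coherent states and pair energies}\label{sec:coherent}

\subsection{One particle}

Points of the sphere are unit vectors $x\in\mathbb R^3$, and $dx$ is the uniform probability measure. We use the metric
\[
d(x,y):=\tfrac12\sqrt M\,|x-y| ,
\]
which is the chordal distance on a sphere of area $\pi M$. For fixed $x$, the variable $d(x,y)^2$ is uniformly distributed on $[0,M]$.

Let $e^x_m$, $0\le m\le M$, be normalized eigenvectors of the spin component along $x$, with eigenvalues $M/2-m$. At the point $o$ with coordinate $z=0$, the vector $e_m^o$ is proportional to $z^m$. We write $\Pi^x_{<t}$ for the projection onto the $e_m^x$ with $m<t$, and similarly for other ranges of $m$.

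The coherent states $\ket x:=e_0^x$ satisfy $(M+1)\int\ketbra y\,dy=1$. In the state $\ket y$, the index $m$ of the basis $e^x_m$ is binomially distributed with $M$ trials and mean $d(x,y)^2$. In particular,
\be\label{overlap}
|\langle x|y\rangle|^2\le e^{-d(x,y)^2}.
\ee
If $X$ is a sum of independent Bernoulli variables with mean $\mu$, then $\mathbb E\,s^X\le e^{-(1-s)\mu}$ for all $s>0$. This gives Chernoff's bound
\be\label{chernoff}
\mathbb P(X\geq t)\le e^{-tI(\mu/t)}\le e^{-(\sqrt t-\sqrt\mu)^2}\qquad\text{if }\mu\le t,
\ee
and the same bounds for $\mathbb P(X\le t)$ if $\mu\geq t$.

\begin{lem}\label{lem:caps}
For $0<t\le M$,
\[
\Pi^x_{\le t}\le2(M+1)\int_{d(x,y)\le\sqrt t+2}\ketbra y\,dy,\qquad
\Pi^x_{\geq t}\le2(M+1)\int_{d(x,y)\geq\sqrt t-2}\ketbra y\,dy .
\]
\end{lem}

\begin{proof}
For $0\le r\le\sqrt M$, the operator $(M+1)\int_{d(x,y)\le r}\ketbra y\,dy$ is diagonal in the basis $e_m^x$. Its $m$th eigenvalue is an incomplete beta integral. It equals $\mathbb P(Y>m)$, where $Y$ is binomial with $M+1$ trials and success probability $r^2/M$. The mean of $Y$ lies between $r^2$ and $(r+1)^2$.

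If $r=\sqrt t+2$ and $m\le t$, the eigenvalue is at least $1-e^{-4}$ by \eqref{chernoff}. If $r=\sqrt t-2$ and $m\geq t$, it is at most $e^{-1}$. This proves both claims when $r\in[0,\sqrt M]$. Otherwise the integral in the claim extends over the whole sphere.
\end{proof}

\subsection{Two particles}

Let $m_i^x$ be the operator that measures the index $m$ of particle $i$ in the basis $e_m^x$. The sum $m_1^x+m_2^x$ commutes with each $P^{(m)}$. Let $Q^x_u$ be its spectral projection for the eigenvalue $u\le M$. The range of $P^{(m)}$ contains exactly one direction with this eigenvalue if $m\le u$, and none otherwise. By Schur's lemma,
\be\label{schur}
\int Q^x_u\,dx=\sum_{m\le u}\frac{P^{(m)}}{2M-2m+1}.
\ee
We write $p_m(x,y)$ for the expectation of $P^{(m)}$ in $\ket x\otimes\ket y$, and $p:=\sum_{m<q}p_m$. The next lemma says that, for large $q$, $p$ is close to the indicator function of $d(x,y)^2<2q$.

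\begin{lem}\label{lem:pair}
Let $M\geq q$ and $d=d(x,y)$.
\begin{enumerate}
\item For every $\lambda>1$,
\be\label{pairbound}
p(x,y)\le\frac{9\lambda}{\lambda-1}\,e^{-qI(\lambda)}\,e^{-(1-1/\lambda)(d^2/2-\lambda q)} .
\ee
\item With $D:=M\big(1-\sqrt{1-d^2/M}\big)$, one has $\sum_{m\geq u}p_m(x,y)\le e^{-(\sqrt u-\sqrt D)^2}$ for all $u\geq D$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $w:=(x+y)/2$, so that $|w|^2=1-d^2/M$. In the state $\ket x\otimes\ket y$, the variable $m_1^n+m_2^n$ is a sum of independent Bernoulli variables with mean $M(1-n\cdot w)$.

1. Let $s=1/\lambda$ and $\beta=(1-s)M$. By \eqref{schur} with $u=q-1$,
\[
p(x,y)\le(2M+1)\,s^{-q}\int e^{-\beta(1-n\cdot w)}\,dn\le\frac{3\beta}{1-s}\,s^{-q}\,\frac{e^{-\beta(1-|w|)}}{1+\beta|w|},
\]
where we used $\sinh(v)/v\le e^v/(1+v)$. Moreover,
\[
\beta(1-|w|)=\tfrac12(1-s)d^2+\tfrac12\beta(1-|w|)^2 .
\]
The factor $3\beta e^{-\beta(1-|w|)^2/2}/(1+\beta|w|)$ is at most $6$ if $|w|\geq1/2$. It is at most $3\beta e^{-\beta/8}<9$ otherwise. Hence $p\le9(1-s)^{-1}s^{-q}e^{-(1-s)d^2/2}$, which is \eqref{pairbound}.

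2. Choose $n$ parallel to $w$. Then $m_1^n+m_2^n$ has mean $D$, and it is at least $m$ on the range of $P^{(m)}$. Apply \eqref{chernoff}.
\end{proof}

\subsection{Slater determinants next to a zero mode}

Let $\Pi_-$ be the projection onto the antisymmetric vectors in $V_M\otimes V_M$. For non-negative operators $A,B$ on $V_M$ set
\[
\cE(A,B):=\tr\big[P\,\Pi_-(A\otimes B)\big].
\]
This form is symmetric, additive and increasing in each argument. It satisfies
\be\label{Ebounds}
\cE\big(\ketbra x,\ketbra y\big)\le\min\{\tfrac12,\,p(x,y)\},\qquad \cE(A,1)\le2q\,\tr A ,
\ee
and the first expression vanishes for $x=y$. The second bound holds because the partial trace of $P$ is the scalar $\sum_{m<q}(2M-2m+1)/(M+1)$.

A Slater determinant $\Phi$ with one-particle projection $\gamma$ has energy $\cE(\gamma,\gamma)$. Suppose that $\Phi'$ is a normalized zero mode of \eqref{def:HL} whose orbitals are orthogonal to $\ran\gamma$, and let $\gamma'\le1$ be its one-particle density matrix. Splitting the pairs according to the factor in which each particle lies gives
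\be\label{wedge}
\langle\Phi\wedge\Phi',\,H^{\La}\,\Phi\wedge\Phi'\rangle=\cE(\gamma,\gamma)+2\,\cE(\gamma,\gamma').
\ee
Finally, let $u_a$ be linearly independent vectors with Gram matrix $G$. The projection $\gamma$ onto any subspace of their span satisfies
\be\label{gram}
\gamma\le\|G^{-1}\|\sum_a\ketbra{u_a},
\ee
since the nonzero eigenvalues of the sum are those of $G$.

\section{Small gaps via dense clusters}\label{sec:clusters}

Multiplying a zero mode by $\prod_iz_i^t$ gives a zero mode with $t$ more flux quanta, in which the orbitals $e_m^o$, $m<t$, are empty. We fill this hole with a Slater determinant that holds more particles than the liquid would. To position its orbitals we take points in the tangent plane at $o$ and lift them vertically to the sphere of area $\pi M$. The lift does not decrease distances. On a disc of radius $r$ it increases them by a factor that tends to one as $r^2/M\to0$.

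\subsection{Packing}

\begin{lem}\label{lem:packing}
Fix $j\geq1$ and $1<\lambda<\eta_*$. For every large $n$ there are $C$, $q_0$ and $N_0$ with the following property. If $q\geq q_0$ is odd, $N\geq N_0$ and $M=q(N-1)$, then there are a subspace $W\subseteq\ran\Pi^o_{<qn}$ of dimension $n+j$ and a normalized state $\Phi'$ of $N-n$ particles in $\ran\Pi^o_{\geq qn}$ such that
\[
\langle\Phi\wedge\Phi',\,H^{\La}\,\Phi\wedge\Phi'\rangle\le Ce^{-qI(\lambda)}
\]
for every normalized Slater determinant $\Phi$ with orbitals in $W$.
\end{lem}

\begin{proof}
A triangular lattice with spacing $\sqrt{2\lambda q}$ has area $\sqrt3\,\lambda q$ per point. A disc of radius $(\sqrt n-6)\sqrt q$ therefore contains $(\eta_*/\lambda+o(1))\,n$ of its points as $n\to\infty$, and this count does not depend on $q$. Take $n$ so large that there are at least $n+j$. Since $M/q=N-1$, for $N\geq N_0(n)$ their lifts give points $x_1,\dots,x_{n+j}$ with
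\be\label{positions}
d(x_a,x_b)^2\geq2\lambda q\quad(a\ne b),\qquad d(o,x_a)\le(\sqrt n-5)\sqrt q .
\ee
From now on, constants may depend on $n$, $j$ and $\lambda$.

Put $t=qn$ and let $\Phi'$ be the normalized multiple of
\[
\prod_{i=1}^{N-n}z_i^{t}\prod_{i<l}(z_i-z_l)^q .
\]
Its degree in each variable is $M$. It is a zero mode, and $\gamma'\le\Pi^o_{\geq t}$. Let $u_a:=\Pi^o_{<t}\ket{x_a}$, $r_a:=\ket{x_a}-u_a$, and let $W$ be the span of the $u_a$. By \eqref{chernoff} and \eqref{positions}, $\|r_a\|^2\le e^{-25q}$. Together with \eqref{overlap}, this shows that the Gram matrix of the $u_a$ is at least $1/2$ for large $q$. By \eqref{gram}, the one-particle projection of $\Phi$ satisfies
\be\label{gammabound}
\gamma\le4(A+R),\qquad A:=\sum_a\ketbra{x_a},\quad R:=\sum_a\ketbra{r_a}.
\ee

We insert this into \eqref{wedge}. All terms that contain $R$ are $O(qe^{-25q})$ by \eqref{Ebounds}. By \eqref{pairbound} and \eqref{positions}, $\cE(A,A)\le Ce^{-qI(\lambda)}$.

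It remains to bound $\cE(A,\Pi^o_{\geq t})$. If $d(o,y)\geq\sqrt t-2$ and $q\geq4$, then $d(x_a,y)\geq4\sqrt q$. Taking the parameter $2$ in \eqref{pairbound} gives $p\le18\cdot2^qe^{-d^2/4}$. Hence Lemma~\ref{lem:caps} yields
\[
\cE\big(\ketbra{x_a},\Pi^o_{\geq t}\big)\le\frac{2(M+1)}{M}\int_{16q}^\infty18\cdot2^qe^{-v/4}\,dv\le Ce^{-3q}.
\]
Since $I(\lambda)<1$, the claim follows.
\end{proof}

\subsection{Covering}

Let $a(f)$ be the annihilation operator of $f\in V_M$, and set $T_x:=a(e_k^x)\cdots a(e_0^x)$. The vector $e_0^x\wedge\dots\wedge e_k^x$ is a highest weight vector of spin $J$. By Schur's lemma,
\be\label{RRint}
H^{\RR}=(2J+1)\int T_x^*T_x\,dx,\qquad 2J+1\le(k+1)M .
\ee
Here $T_x^*T_x$ projects onto the states in which the first $k+1$ orbitals around $x$ are all occupied. The energy is therefore small if every disc of radius $\sqrt k$ has a hole well inside it.

\begin{lem}\label{lem:covering}
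Fix $j\geq1$ and $\eta_*/3<\lambda<1$. Let $k$ be large, $n=k^4$ and $t=(k+2)n$. Let $N\geq N_0(k)$ be a multiple of $k$ and $M=(k+2)N/k-3$. Then there are a subspace $W\subseteq\ran\Pi^o_{<t}$ of dimension at least $kn+j$ and a normalized state $\Phi'$ of $N-kn$ particles in $\ran\Pi^o_{\geq t}$ such that
\[
\langle\Phi\wedge\Phi',\,H^{\RR}\,\Phi\wedge\Phi'\rangle\le Ck^6e^{-kI(\lambda)}
\]
for every normalized Slater determinant $\Phi$ with orbitals in $W$. The constant $C$ is absolute.
\end{lem}

\begin{proof}
Let $\Phi'$ be the normalized product of $\prod_iz_i^t$ with the Read--Rezayi state of $N-kn$ particles, which has flux $M-t$. It is a zero mode, so $T_x\Phi'=0$ for all $x$.

Choose $\lambda'\in(\eta_*/3,\lambda)$. A triangular lattice with covering radius $\sqrt{\lambda'k}$ has area $\frac{3\sqrt3}2\lambda'k$ per point. The number of its points within distance $\sqrt t-6\sqrt k$ of the origin is
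\[
h=(1+o(1))\,\frac{\eta_*}{3\lambda'}\,2n\qquad(k\to\infty).
\]
For $N\geq N_0(k)$, their lifts $x_1,\dots,x_h$ satisfy $d(o,x_a)\le\sqrt t-5\sqrt k$. Moreover, every $x$ with $d(o,x)\le\sqrt t-7\sqrt k$ lies within distance $\sqrt{\lambda k}$ of one of them. Put $t':=\lfloor(\sqrt t-10\sqrt k)^2\rfloor$ and
\[
W:=\{f\in\ran\Pi^o_{<t'}:\ \langle x_a|f\rangle=0\text{ for all }a\}.
\]
Since $t-t'=O(k^3)=o(n)$, for large $k$ we have
\[
\dim W\geq t'-h\geq t-2n+j=kn+j .
\]
Let $\Psi=\Phi\wedge\Phi'$. Its one-particle density matrix $\gamma_\Psi$ is at most the projection onto $W\oplus\ran\Pi^o_{\geq t}$. We estimate $\|T_x\Psi\|$ in two regions.

\emph{Case $d(o,x)\le\sqrt t-7\sqrt k$.} Pick $x_a$ with $d(x,x_a)^2\le\lambda k$ and put $f:=\Pi^x_{\le k}\ket{x_a}$. By \eqref{chernoff},
\[
\big\|\ket{x_a}-f\big\|^2\le e^{-kI(\lambda)},\qquad \langle x_a|\gamma_\Psi|x_a\rangle\le\big\|\Pi^o_{\geq t}\ket{x_a}\big\|^2\le e^{-25k}.
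\]
Thus $\langle f,\gamma_\Psi f\rangle\le4e^{-kI(\lambda)}$, and $\|f\|^2\geq1/2$ for large $k$. If $e_0^x,\dots,e_k^x$ are all occupied, then so is $f$. Hence $T_x^*T_x\le a(f)^*a(f)/\|f\|^2$, and
\be\label{inner}
\|T_x\Psi\|^2\le8e^{-kI(\lambda)} .
\ee

\emph{Case $d(o,x)>\sqrt t-7\sqrt k$.} Now $\delta:=d(o,x)-\sqrt{t'}\geq3\sqrt k$. Replace the factors $a(e_m^x)$ of $T_x$ one at a time by $a(\Pi^o_{\geq t}e_m^x)$. The resulting product annihilates $\Psi$, because $T_x\Phi'=0$. The orbitals $e^o_m$ with $t'\le m<t$ are empty, and all factors have norm at most one. So the $m$th replacement changes the vector by at most $\|\Pi^o_{<t'}e_m^x\|$, and
\[
\|T_x\Psi\|^2\le(k+1)\tr\big(\Pi^o_{<t'}\Pi^x_{\le k}\big).
\]
For $k\geq16$, every $y$ with $d(x,y)\le\sqrt k+2$ satisfies $d(o,y)\geq\sqrt{t'}+\delta/2$. Lemma~\ref{lem:caps} and \eqref{chernoff} now give
\be\label{outer}
\|T_x\Psi\|^2\le9k(k+1)\,e^{-\delta^2/4}.
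\ee

Insert \eqref{inner} and \eqref{outer} into \eqref{RRint}, and recall that $d(o,x)^2$ is uniform on $[0,M]$. The energy is at most
\[
(k+1)\big(8t\,e^{-kI(\lambda)}+Ck^2\sqrt t\,e^{-2k}\big).
\]
Since $t\le3k^5$ and $I(\lambda)<1$, this proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For part (1), choose $\lambda\in(1,\eta_*)$ with $I(\lambda)>c$. For large $q$ the bound in Lemma~\ref{lem:packing} is at most $\frac12e^{-cq}$. Filling all of $W$ gives a state of $N+j$ particles, which proves the bound on $E_0$.

Next take two different $n$-element subsets of an orthonormal basis of $W$. They give two orthonormal states of $N$ particles, each with energy at most $\frac12e^{-cq}$. Since $H^{\La}_{N,M}\geq0$, its expectation in any unit vector of their span is at most $e^{-cq}$. The kernel is one-dimensional, so the min-max principle bounds the gap by $e^{-cq}$.

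Part (2) follows in the same way from Lemma~\ref{lem:covering}, with $\lambda\in(\eta_*/3,1)$ chosen so that $I(\lambda)>c$, and with $kn$ in place of $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pot}]
Use the construction of Lemma~\ref{lem:packing}, and let $B$ be the cap of radius $(\sqrt n-4)\sqrt q$ around $o$. The Laughlin state is rotation invariant. The expectation of $\cN_B$ in it is therefore $(\sqrt n-4)^2N/(N-1)$, which is at most $n-1-j$ if $n$ and then $N_0$ are large.

The one-body operator in $\cN_B$ is $U=(M+1)\int_B\ketbra y\,dy$. By \eqref{overlap} and \eqref{positions}, $\langle x_a|1-U|x_a\rangle\le2e^{-q}$. Let $\Phi$ have $n$ orbitals in $W$. By \eqref{gammabound}, $\tr\gamma(1-U)\le\frac12$ for large $q$. The trial state $\Phi\wedge\Phi'$ thus has $\langle\cN_B\rangle\geq n-\frac12$ and $\langle H^{\La}\rangle\le\frac12e^{-cq}$.

Consequently, the ground state energy of $H^{\La}-e^{-cq}\cN_B$ is at most $-e^{-cq}(n-1)$. Since $H^{\La}\geq0$, every ground state has $\langle\cN_B\rangle\geq n-1$.
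\end{proof}

\section{Ground state energy via hard discs}\label{sec:energy}

In this section $N=\lfloor\eta M/q\rfloor$, and $M\to\infty$ is always taken first. We use two classical results. Let $\alpha(M,r)$ be the largest number of points on the sphere with mutual distances $d\geq r$. The optimality of the triangular packing gives \cite{FT,HvdW}
\be\label{thue}
\lim_{M\to\infty}\frac{\alpha(M,\sqrt{2\lambda q})}{M}=\frac{\eta_*}{\lambda q}\qquad(\lambda>0).
\ee
Tur\'an's theorem \cite{Turan} states that a graph on $N$ vertices without an independent set of size $\alpha+1$ has at least $\alpha\,g(N/\alpha)$ edges. This is the number of edges in a disjoint union of $\alpha$ cliques whose sizes differ by at most one.

\subsection{Crystalline trial states}

\begin{lem}\label{lem:upper}
Fix $\eta>0$ and $1<\lambda<\lambda'$, and put $\xi=\eta\lambda'/\eta_*$. There are a constant $C$ and numbers $\kappa_q\to1$ such that for all large $q$,
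\[
e_q^+(\eta)\le\kappa_q^2\Big(\frac{g(\xi)}{\xi}+Ce^{-qI(\lambda)}\Big).
\]
\end{lem}

\begin{proof}
Choose $\lambda''\in(\lambda,\lambda')$ and put $\alpha=\lfloor\eta_*M/(\lambda'q)\rfloor$, so that $N/\alpha\to\xi$. By \eqref{thue}, for large $M$ there are $\alpha$ sites with mutual distances at least $\sqrt{2\lambda''q}$. Distribute the $N$ particles among the sites as evenly as possible. Each site receives a bounded number of them.

Place the particles of a site at points with mutual distances at least $q^{1/4}$ and within distance $Cq^{1/4}$ of the site. For large $q$, points $x_a,x_b$ of different sites then satisfy $d(x_a,x_b)^2\geq2\lambda q$. Comparing areas shows that a ball of radius $r\geq\sqrt q$ contains at most $Cr^2/q$ of the points.

By \eqref{overlap} and this count, the off-diagonal row sums of the Gram matrix $G$ of the $\ket{x_a}$ tend to zero as $q\to\infty$, uniformly in $M$. Hence $\|G^{-1}\|\le\kappa_q$ with $\kappa_q\to1$. By \eqref{Ebounds} and \eqref{gram}, the Slater determinant of the $\ket{x_a}$ has energy at most
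\[
\kappa_q^2\sum_{a\ne b}\min\{\tfrac12,\,p(x_a,x_b)\}.
\]
Pairs at the same site contribute at most $\alpha\,g(N/\alpha)$ to the sum. By \eqref{pairbound} and the count above, all other pairs contribute at most $CNe^{-qI(\lambda)}$.
\end{proof}

\subsection{Comparison with the classical gas}

\begin{lem}\label{lem:classical}
For $\eta>0$, $0<\lambda<1$ and $\xi=\eta\lambda/\eta_*$, one has $\liminf_{q\to\infty}e_q^-(\eta)\geq g(\xi)/\xi$.
\end{lem}

\begin{proof}
Put $r=\sqrt{2\lambda q}$ and
\[
F:=(M+1)^2\iint_{d(x,y)<r}\ketbra x\otimes\ketbra y\,dx\,dy .
\]
A normalized $N$-particle state $\Psi$ defines the probability density $(M+1)^N|\langle x_1\otimes\dots\otimes x_N|\Psi\rangle|^2$ on configurations. The mean number of pairs with $d(x_i,x_j)<r$ is the expectation of $\sum_{i<j}F_{ij}$ in $\Psi$. In every configuration, the graph formed by these pairs has no independent set larger than $\alpha:=\alpha(M,r)$. By Tur\'an's theorem,
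\be\label{turan}
\sum_{i<j}F_{ij}\geq\alpha\,g(N/\alpha).
\ee

The operator $F$ is rotation invariant and lies between $0$ and $1$. Hence $F=\sum_m\tau_mP^{(m)}$ with $0\le\tau_m\le1$, and
\be\label{Fsplit}
\sum_{i<j}F_{ij}\le H^{\La}_{N,M}+\sum_{m\geq q}\tau_m\sum_{i<j}P^{(m)}_{ij}.
\ee
At most $(m+1)/2$ pairs of fermions can have indices that add up to $m$. So \eqref{schur} with $u=m$ gives
\[
\sum_{i<j}P^{(m)}_{ij}\le(2M-2m+1)\,\frac{m+1}2 .
\]
Fix $\lambda'\in(\lambda,1)$. For large $M$ and $d(x,y)<r$, the number $D$ in Lemma~\ref{lem:pair} is at most $\lambda'q$. Therefore, for $m\geq q$,
\[
(2M-2m+1)\,\tau_m=(M+1)^2\iint_{d(x,y)<r}p_m(x,y)\,dx\,dy\le8Mq\,e^{-(\sqrt m-\sqrt{\lambda'q})^2}.
\]
The last term in \eqref{Fsplit} is thus at most $M\varepsilon_q$, where
\[
\varepsilon_q:=4q\sum_{m\geq q}(m+1)\,e^{-(\sqrt m-\sqrt{\lambda'q})^2}
\]
is exponentially small in $q$. By \eqref{thue}, $N/\alpha\to\xi$. Combining \eqref{turan} and \eqref{Fsplit} gives $e_q^-(\eta)\geq g(\xi)/\xi-q\varepsilon_q/\eta$.
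\end{proof}

\subsection{Interpolation estimates}

The classical gas does not see the Laughlin filling. What singles it out is the algebraic fact that a zero mode of $n$ particles has degree at least $qn(n-1)/2$. The next lemma makes this quantitative.

\begin{lem}\label{lem:interp}
For each $n\geq2$ there is $C_n$ such that for all $q$, all $M\geq M_0(q,n)$ and all $x$,
\[
\sum_{1\le i<j\le n}P_{ij}\geq C_n^{-q}
\]
on the subspace of $V_M^{\otimes n}$ on which $m_1^x+\dots+m_n^x<qn(n-1)/2$.
\end{lem}

\begin{proof}
We may take $x=o$. The total degree commutes with each $P_{ij}$, so it suffices to consider a homogeneous polynomial $\Psi$ of degree $L<qn(n-1)/2$. Constants in this proof depend only on $n$. Let $\|\cdot\|_\infty$ be the supremum on the unit polydisc.

As $M\to\infty$, one has $M^L\|z_1^{m_1}\cdots z_n^{m_n}\|^2\to m_1!\cdots m_n!$, and this product lies between $n^{-L}L!$ and $L!$. Hence, for large $M$, the norms $(M^L/L!)^{1/2}\|\cdot\|$ and $\|\cdot\|_\infty$ agree on such polynomials up to a factor $C^q$. It remains to prove
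\be\label{supbound}
\|\Psi\|_\infty\le C^q\sum_{i<j}\|P_{ij}\Psi\|_\infty .
\ee

Put $b_i=2^i$. The line $\zeta\mapsto a+\zeta b$ meets the hyperplane $z_i=z_j$ at $\zeta_{ij}=-(a_i-a_j)/(b_i-b_j)$. For $a_i=4^i$ these are the distinct nonzero numbers $-(2^i+2^j)$. They stay separated from each other and from zero for all $a$ in a small fixed polydisc $Z$ around this point.

Let $\omega(\zeta)=\prod_{i<j}(\zeta-\zeta_{ij})$. Since $L<q\deg\omega$, the residues of
\[
\frac{\Psi(a+\zeta b)}{\zeta\,\omega(\zeta)^q}
\]
add up to zero. The residue at $0$ is $\Psi(a)/\omega(0)^q$. The polynomial $\Psi-P_{ij}\Psi$ is divisible by $(z_i-z_j)^q$, so $\Psi$ may be replaced by $P_{ij}\Psi$ in the residue at $\zeta_{ij}$. Estimating these residues on circles of a fixed small radius gives
\[
\sup_{a\in Z}|\Psi(a)|\le C^q\sum_{i<j}\|P_{ij}\Psi\|_\infty .
\]
Cauchy's estimates at the centre of $Z$ give $\|\Psi\|_\infty\le C^q\sup_Z|\Psi|$, which proves \eqref{supbound}.
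\end{proof}

\begin{lem}\label{lem:lower}
For every $\eta>1$ there is $C$ such that $e_q^-(\eta)\geq e^{-Cq}$ for all odd $q\geq 3$.
\end{lem}

\begin{proof}
Choose an integer $K$ with $\eta K^2\geq(K+\frac12)^2+4$. Put $t=Kq$ and $n_0=2K+1$. Constants below depend only on $K$. Let $B_x$ be the operator that counts the sets $S$ of particles with
\[
2\le|S|\le n_0,\qquad\sum_{i\in S}m_i^x<\tfrac12q|S|(|S|-1).
\]
We claim that on $\bigwedge^NV_M$,
\be\label{count}
\sum_i(t-m_i^x)_+\le\tfrac12q\big(K+\tfrac12\big)^2+t^2B_x .
\ee
All terms are diagonal in the occupation basis at $x$. If $B_x\geq1$, the claim holds because the left side is at most $t(t+1)/2$. If $B_x=0$, let $n$ be the number of particles with $m_i^x<t$. Then $n<n_0$, since $n_0t=qn_0(n_0-1)/2$. The left side is therefore at most $nt-qn(n-1)/2\le q(K+\frac12)^2/2$.

Average \eqref{count} over $x$. Each orbital has mean occupation $N/(M+1)$, so the left side becomes $Nt(t+1)/(2M+2)$. As $M\to\infty$ this tends to a number larger than $\eta qK^2/2$. By the choice of $K$, for large $M$,
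\be\label{Blower}
\int B_x\,dx\geq\frac{q}{t^2}=\frac1{K^2q}.
\ee

Next put $L_*=qn_0^2$. By Lemma~\ref{lem:interp}, the term of $B_x$ that belongs to a set $S$ is at most
\[
C^q\sum_{\substack{i,j\in S\\ i<j}}P_{ij}\,\mathbf 1(m_i^x+m_j^x<L_*)\prod_{l\in S\setminus\{i,j\}}\mathbf 1(m_l^x<L_*).
\]
The projections in each product commute. At most $L_*$ fermions have $m_l^x<L_*$, so the sum over the remaining elements of $S$ contributes only a polynomial in $q$. Thus
\[
B_x\le C^q\sum_{i<j}P_{ij}\,\mathbf 1(m_i^x+m_j^x<L_*).
\]
By \eqref{schur}, $\int P\,Q_u^x\,dx\le P/M$ for $u<L_*$ and large $M$. It follows that $\int B_x\,dx\le C^qH^{\La}_{N,M}/M$. Comparison with \eqref{Blower} and $N\le\eta M/q$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:energy}}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
If $\eta\le1$, then $q(N-1)\le M$ and there is a zero mode. This is part (1).

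The lower bound in part (2) is Lemma~\ref{lem:lower}. For the upper bound, choose $1<\lambda<\lambda'<\eta_*/\eta$ with $I(\lambda)>c$. Then $\xi<1$ in Lemma~\ref{lem:upper}, so $g(\xi)=0$.

For part (3), let $q\to\infty$ in Lemmas~\ref{lem:upper} and~\ref{lem:classical}. Then let $\lambda'\downarrow1$ in the first and $\lambda\uparrow1$ in the second. Both bounds converge to $(\eta_*/\eta)\,g(\eta/\eta_*)$, since $g$ is continuous.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AKS} E.~Ardonne, R.~Kedem and M.~Stone. Filling the Bose sea: symmetric quantum Hall edge states and affine characters. \emph{J. Phys. A} 38:617, 2005.
\bibitem{Caillol} J.~M. Caillol, D.~Levesque, J.~J. Weis and J.~P. Hansen. A Monte Carlo study of the classical two-dimensional one-component plasma. \emph{J. Stat. Phys.} 28:325, 1982.
\bibitem{FT} L.~Fejes T\'oth. \emph{Lagerungen in der Ebene, auf der Kugel und im Raum}. Springer, 1953.
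\bibitem{Gao} Q.~Gao. Improving the lower bound on the Laughlin gap: An SDP search. arXiv:2610.12700.
\bibitem{HvdW} W.~Habicht and B.~L. van der Waerden. Lagerung von Punkten auf der Kugel. \emph{Math. Ann.} 123:223, 1951.
\bibitem{Haldane} F.~D.~M. Haldane. Fractional quantization of the Hall effect: A hierarchy of incompressible quantum fluid states. \emph{Phys. Rev. Lett.} 51:605, 1983.
\bibitem{KFS} A.~A. Koulakov, M.~M. Fogler and B.~I. Shklovskii. Charge density wave in two-dimensional electron liquid in weak magnetic field. \emph{Phys. Rev. Lett.} 76:499, 1996.
\bibitem{Laughlin} R.~B. Laughlin. Anomalous quantum Hall effect: An incompressible quantum fluid with fractionally charged excitations. \emph{Phys. Rev. Lett.} 50:1395, 1983.
\bibitem{LNWY} M.~Lemm, B.~Nachtergaele, S.~Warzel and A.~Young. The charge gap is greater than the neutral gap in fractional quantum Hall systems. arXiv:2410.11645.
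\bibitem{Lieb} E.~H. Lieb. The classical limit of quantum spin systems. \emph{Commun. Math. Phys.} 31:327, 1973.
\bibitem{LRY} E.~H. Lieb, N.~Rougerie and J.~Yngvason. Rigidity of the Laughlin liquid. arXiv:1609.03818.
\bibitem{LWL} C.~N. Likos, M.~Watzlawek and H.~L\"owen. Freezing and clustering transitions for penetrable spheres. \emph{Phys. Rev. E} 58:3135, 1998.
\bibitem{MZ} K.~Maki and X.~Zotos. Static and dynamic properties of a two-dimensional Wigner crystal in a strong magnetic field. \emph{Phys. Rev. B} 28:4349, 1983.
\bibitem{MR} G.~Moore and N.~Read. Nonabelions in the fractional quantum Hall effect. \emph{Nucl. Phys. B} 360:362, 1991.
\bibitem{NWY} B.~Nachtergaele, S.~Warzel and A.~Young. Spectral gaps and incompressibility in a $\nu=1/3$ fractional quantum Hall system. arXiv:2004.04992.
\bibitem{OAgap} OpenAI. A Fock-space inequality and the Laughlin spectral gap. Preprint, github.com/openai/math, September 2026.
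\bibitem{OAstab} OpenAI. Uniform stability of the spherical Laughlin gap. Preprint, github.com/openai/math, October 2026.
\bibitem{RR} N.~Read and E.~Rezayi. Beyond paired quantum Hall states: Parafermions and incompressible states in the first excited Landau level. \emph{Phys. Rev. B} 59:8084, 1999.
\bibitem{Rougerie} N.~Rougerie. On the Laughlin function and its perturbations. arXiv:1906.11656.
\bibitem{SK} M.~G. Scheer and E.~Khalaf. A hierarchy of exact lower bounds on the Laughlin spectral gap. arXiv:2610.18854.
\bibitem{TK} S.~A. Trugman and S.~Kivelson. Exact results for the fractional quantum Hall effect with general interactions. \emph{Phys. Rev. B} 31:5280, 1985.
\bibitem{Turan} P.~Tur\'an. On an extremal problem in graph theory (in Hungarian). \emph{Mat. Fiz. Lapok} 48:436, 1941.
\bibitem{WYboson} S.~Warzel and A.~Young. A bulk spectral gap in the presence of edge states for a truncated pseudopotential. \emph{Ann. Henri Poincar\'e} 24:133, 2023.
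\bibitem{WY} S.~Warzel and A.~Young. The spectral gap of a fractional quantum Hall system on a thin torus. \emph{J. Math. Phys.} 63:041901, 2022. arXiv:2112.13764.
\bibitem{WMS} A.~Weerasinghe, T.~Mazaheri and A.~Seidel. Bounds for low-energy spectral properties of center-of-mass conserving positive two-body interactions. arXiv:1509.04180.
\end{thebibliography}

\end{document}
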